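\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{qs}{Question}
\newtheorem*{Main}{Main Theorem}

\newcommand{\wfn}{weak Freese-Nation property}
\newcommand{\wfnm}{weak Freese-Nation mapping}
\newcommand{\cBa}{complete Boolean algebra}
\newcommand{\Pw}{\mathcal P(\omega)}
\newcommand{\Coh}{\mathbb C}
\newcommand{\Ran}{\mathbb R}
\newcommand{\calC}{\mathcal C}
\newcommand{\calI}{\mathcal I}
\newcommand{\ctbl}[1]{[#1]^{\le\aleph_0}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\restr}{\mathbin{\upharpoonright}}
\newcommand{\wsq}[1]{\Box^{***}_{\aleph_1,#1}}
\newcommand{\Chang}{(\aleph_{\omega+1},\aleph_\omega)
  \twoheadrightarrow(\aleph_1,\aleph_0)}
\DeclareMathOperator{\Fn}{Fn}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\cf}{cf}
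\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\title{\bf Short proofs on the weak Freese-Nation property\\
of complete Boolean algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of four results of Fuchino, Geschke, Shelah and Soukup:

(a) {\it Adding $\aleph_2$ Cohen reals produces a c.c.c.\ \cBa\ which fails
the \wfn.}

(b) {\it Relative to a supercompact cardinal, such an algebra can exist
under GCH.}

(c) {\it Under weak square and cofinality assumptions, the \wfn\ passes from
$\Pw$ to all Cohen and measure algebras.}

(d) {\it After a dominating real is added to a model of GCH and Chang's
Conjecture for $\aleph_\omega$, the property fails for the Cohen algebra
$\Coh(\aleph_\omega)$, and this algebra forces it to fail for $\Pw$.}

\medskip
Part (a) becomes a counting argument about a generic matrix. Parts (b) and
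(d) follow from a single principle about functions from $\omega$ to
$\aleph_\omega$. Part (c) is proved without elementary submodels.
\end{abstract}

\section{Introduction}

Let $P$ be a partial ordering. A {\it\wfnm} on $P$ is a function $F$ which
attaches a countable set $F(p)\subseteq P$ to each $p\in P$ so that
\begin{quote}
whenever $p\le q$, the interval $[p,q]$ meets $F(p)\cap F(q)$.
\end{quote}
If there is such a function, $P$ has the {\it\wfn}. The notion goes back to
Heindorf and Shapiro \cite{HS}.

Fuchino, Koppelberg and Shelah \cite{FKS} derived from CH that c.c.c.\ \cBa s
of size below $\aleph_\omega$ have this property. Fuchino and Soukup
\cite{FS} removed the bound on the size by adding assumptions at singular
cardinals of countable cofinality. Under the same assumptions they showed
that $\Pw$ keeps the property when Cohen reals are added. Their paper left
the following open.

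\begin{qs}
If $\Pw$ has the \wfn, must every c.c.c.\ \cBa\ have it?
\end{qs}
\begin{qs}
Can the assumptions at singular cardinals be dropped, for instance when GCH
holds?
\end{qs}

Fuchino, Geschke, Shelah and Soukup \cite{FGSS} answered both negatively, and
found a positive result for the category algebra $\Coh(\kappa)$ and the
measure algebra $\Ran(\kappa)$ of ${}^\kappa2$. We collect their four main
results in one statement. They are Theorems 3.3, 4.2, 5.3 (with Corollary
5.4), 6.1 and 6.2 in the arXiv version of \cite{FGSS}. The principle
$\wsq\mu$ is recalled in Section~\ref{square}.

\begin{Main}\mbox{}
\begin{itemize}
\item[\rm(a)] Every extension by at least $\aleph_2$ Cohen reals contains a
c.c.c.\ \cBa\ of density $\aleph_2$ which fails the \wfn.
\item[\rm(b)] If a supercompact cardinal is consistent, then so is GCH together
with a c.c.c.\ \cBa\ which fails the \wfn.
\item[\rm(c)] Let $\lambda$ be a cardinal such that $\wsq\mu$ and
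$\cof([\mu]^{\aleph_0},\subseteq)=\mu^+$ hold whenever
$\omega=\cf(\mu)<\mu<\lambda$. A c.c.c.\ \cBa\ with fewer than $\lambda$
complete generators has the \wfn\ exactly when all its countably generated
complete subalgebras do. For $\omega\le\kappa<\lambda$, either all or none of
$\Pw$, $\Coh(\kappa)$, $\Ran(\kappa)$ have the property.
\item[\rm(d)] Let $V$ satisfy GCH and $\Chang$, and let $\eta$ be a dominating
real added to $V$ by a c.c.c.\ forcing of size $\aleph_1$. In $V[\eta]$, GCH
holds, $\Coh(\aleph_\omega)$ fails the \wfn, and $\Fn(\aleph_\omega,\omega)$
forces that $\Pw$ fails it.
\end{itemize}
\end{Main}

We prove all four parts: see Theorem \ref{thmA} for (a), Corollary \ref{corB}
for (b), Theorem \ref{thmC} and Corollary \ref{corC} for (c), and Corollary
\ref{corD} for (d). Apart from textbook facts on forcing and Boolean algebras
\cite{Jech}, we quote only the consistency of GCH with a supercompact
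cardinal.

For (a), the authors of \cite{FGSS} add a generic cofinal subset to each limit
ordinal below $\omega_2$, extract a combinatorial principle, and refute the
\wfn\ by a stationary set argument. We keep their idea of turning a generic
relation into order relations between generators. Our relation is an
$\omega_1\times\omega_2$ matrix, for which the pigeonhole principle suffices.

For (b), they start from the strongly almost disjoint family in a model of
Hajnal, Juh\'asz and Shelah \cite{HJS}, build an algebra from it, and verify
the c.c.c.\ by a case analysis. For (d), they give two further arguments, each
using a scale and an elementary submodel. We replace all three arguments by
the principle $(\star_\mu)$ of Section \ref{principle}, so that the algebra in
(b) is just a Cohen algebra. The use of a dominating real, and of compositions
with the generic function, comes from their proof of (d). Chang's Conjecture
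and Hechler reals are also combined, for a related problem, in \cite{BDS}.

Hayut \cite{Hayut} obtained $\Chang$ from less than a supercompact cardinal,
which gives another route to (b), through (d). We take from him the device of
fixing a counterexample for every candidate collapse before reflecting.
Collapsing a reflected cardinal to $\omega$ already occurs in \cite{HJS}.
Since $(\star_\mu)$ only requires us to reflect one sequence of countable
sets, we need neither Chang's Conjecture nor the Erd\H os--Rado argument by
which Hayut establishes it.

For (c), the proof in \cite{FGSS} rests on the Jensen matrices of elementary
submodels constructed in \cite{FS}, which are related to the Jensen sequences
of Foreman and Magidor \cite{FM}. We use the same induction on the number of
generators, but replace the matrices by a direct argument about countable sets
(Lemma \ref{filtration}).

We shall use three elementary criteria. The last two are forms of lemmas from
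\cite{FKS}, and we include their proofs. An {\it embedding} is a map $e$ such
that $x\le y\Leftrightarrow e(x)\le e(y)$. A chain of sets is {\it continuous}
if it takes unions at limit stages.

\begin{Prop}\label{criteria}\mbox{}
\begin{itemize}
\item[\rm(a)] Let $F$ be a \wfnm, and let $p_\alpha\le q$ for uncountably many
indices $\alpha$. Then some $r\le q$ satisfies $p_\alpha\le r$ and
$r\in F(p_\alpha)$ for uncountably many $\alpha$.
\item[\rm(b)] A \cBa\ which embeds into a partial ordering with the \wfn\ has
the property itself.
\item[\rm(c)] Let a \cBa\ $B$ be the union of a continuous increasing chain of
sets $A_i$, $i<\theta$, where $\theta$ is a limit ordinal. If each $A_i$ is
the union of a countable family $\calC_i$ of complete subalgebras with the
\wfn, then $B$ has the property.
\end{itemize}
\end{Prop}
\begin{proof}
(a) The set $F(q)$ is countable, so uncountably many pairs $p_\alpha\le q$
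share an interpolant.

(b) Let $e$ be the embedding and $F$ a \wfnm\ on its target. The map
$j(p)=\sum\{x:e(x)\le p\}$ is monotone and $j(e(x))=x$. Hence
$x\mapsto j[F(e(x))]$ is a \wfnm.

(c) We may assume $A_0=\emptyset$. Call the unique $i$ with
$x\in A_{i+1}\setminus A_i$ the rank of $x$. For each $C$ in one of the
families, fix a \wfnm\ $F_C$ on $C$. Let $x^C$ be the least element of $C$
above $x$, and $x_C$ the greatest below $x$. By recursion on the rank $i$ of
$x$, define the countable set
\[
F(x)=\bigcup_{C\in\calC_{i+1}}\bigl(F_C(x^C)\cup F_C(x_C)\bigr)\ \cup
     \bigcup_{C\in\calC_i}\bigl(F(x^C)\cup F(x_C)\bigr).
\]
We interpolate $x\le y$ by induction on the larger rank $i$. If both have rank
$i$, take $C\in\calC_{i+1}$ containing $x$. Then $x\le y_C\le y$, and $F_C$
provides an interpolant for $x\le y_C$. If $x$ has smaller rank than $y$, take
$C\in\calC_i$ containing $x$. Again $x\le y_C\le y$, and now the induction
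hypothesis applies to $x\le y_C$. In both cases the interpolant lies in
$F(x)\cap F(y)$. The remaining case is dual.
\end{proof}

For a subset $Y$ of a c.c.c.\ \cBa, $\gen Y$ denotes the complete subalgebra
generated by $Y$. Every sum in such an algebra equals a countable subsum, so
\begin{equation}\label{support}
\gen Y=\bigcup\{\gen a: a\in\ctbl Y\}.
\end{equation}
In $\Coh(\mu)$ and $\Ran(\mu)$, let $u_\xi$ be the class of
$\{z\in{}^\mu2:z(\xi)=1\}$. These elements generate the algebra completely.
A set $D\subseteq\mu$ {\it supports} the members of $\gen{\{u_\xi:\xi\in D\}}$.
If $D$ supports $b\ne0$ and $\xi\notin D$, then $b\cdot u_\xi\neq0$.

\section{The principle $(\star_\mu)$}\label{principle}

This section contains the common part of Sections \ref{GCH} and \ref{chang}.
For an uncountable cardinal $\mu$, consider the following assertion.
\begin{itemize}
\item[$(\star_\mu)$] For every $D:{}^\omega\mu\to\ctbl\mu$ there are an
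uncountable set $I$ of ordinals and functions $f_\alpha\in{}^\omega\mu$,
$\alpha\in I$, such that
\begin{itemize}
\item[(1)] $\ran(f_\beta)\setminus D(f_\alpha)$ is infinite for all
$\alpha<\beta$ in $I$;
\item[(2)] $\{f_\alpha(n):\alpha\in I\}$ is finite for every $n\in\omega$.
\end{itemize}
\end{itemize}

\begin{Prop}\label{failure}
Assume $(\star_\mu)$.
\begin{itemize}
\item[\rm(a)] Neither $\Coh(\mu)$ nor $\Ran(\mu)$ has the \wfn.
\item[\rm(b)] $\Fn(\mu,\omega)$ forces that $\Pw$ fails the \wfn.
\end{itemize}
\end{Prop}
\begin{proof}
(a) Let $B$ be either algebra. Partitioning $1$ into $\aleph_0$ basic clopen
sets shows that $B\cong B^\omega$. So suppose that $F$ is a \wfnm\ on
$B^\omega$. For $f\in{}^\omega\mu$ put $x_f=(u_{f(n)})_{n\in\omega}$, and let
$D(f)$ be a countable set supporting all coordinates of all members of
$F(x_f)$.

Apply $(\star_\mu)$ and put $y=\sum_{\alpha\in I}x_{f_\alpha}$. By (2), each
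$y(n)$ is a finite sum of generators, so $y(n)<1$. Proposition
\ref{criteria}(a) gives $\alpha<\beta$ in $I$ and $r$ with
\begin{equation}\label{between}
r\in F(x_{f_\alpha}),\qquad x_{f_\beta}\le r\le y.
\end{equation}
By (1), there is $n$ with $f_\beta(n)\notin D(f_\alpha)$. Then $-r(n)$ is
nonzero, supported by $D(f_\alpha)$, and disjoint from $u_{f_\beta(n)}$. This
is impossible.

(b) Let $\varphi:\mu\to\omega$ be generic over $V$, and suppose that $F$ is a
\wfnm\ on $\mathcal P(\omega\times\omega)$ in $V[\varphi]$. For
$f\in{}^\omega\mu\cap V$, let $x_f$ be the graph of $\varphi\circ f$. By the
c.c.c., a nice name for an enumeration of $F(x_f)$ involves only countably
many coordinates. So there is $D:{}^\omega\mu\to\ctbl\mu$ in $V$ with
$F(x_f)\subseteq V[\varphi\restr D(f)]$ for all such $f$.

Apply $(\star_\mu)$ in $V$ and put $y=\bigcup_{\alpha\in I}x_{f_\alpha}$. By
(2), all vertical sections of $y$ are finite. As $I$ remains uncountable, we
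again obtain $\alpha<\beta$ and $r$ satisfying (\ref{between}). Write
$d=D(f_\alpha)$. Then $r$ belongs to $V[\varphi\restr d]$ and has finite
vertical sections. Given $q\in\Fn(\mu\setminus d,\omega)$, by (1) we can find
$n$ with $f_\beta(n)\notin d\cup\dom(q)$, and then extend $q$ so that
$(n,q(f_\beta(n)))\notin r$. Since $\varphi\restr(\mu\setminus d)$ is generic
over $V[\varphi\restr d]$, it follows that $x_{f_\beta}\not\subseteq r$,
contrary to (\ref{between}).
\end{proof}

Clause (1) can be arranged in ZFC when $\cf(\mu)=\omega$. A dominating real
yields clause (2) as soon as the functions take only countably many values
altogether.

\begin{Lemma}\label{avoid}
Let $\cf(\mu)=\omega\le\kappa<\mu$ and $D:{}^\omega\mu\to[\mu]^{\le\kappa}$.
There are $f_\alpha\in{}^\omega\mu$, $\alpha<\mu^+$, such that
$\ran(f_\beta)\setminus D(f_\alpha)$ is infinite whenever $\alpha<\beta<\mu^+$.
\end{Lemma}
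\begin{proof}
At stage $\beta$, write $\beta$ as an increasing union of sets $N_n$,
$n\in\omega$, of size less than $\mu$. Choose distinct values $f_\beta(n)$,
the $n$-th one outside $\bigcup_{\alpha\in N_n}D(f_\alpha)$. This is possible
because that union has size less than $\mu$.
\end{proof}

\begin{Lemma}\label{dominate}
Let $(f_\alpha)_{\alpha\in I}\in V$ be a family of functions on $\omega$ such
that $\bigcup_{\alpha\in I}\ran(f_\alpha)$ is countable in $V$. Let $W$ be an
extension of $V$ in which $I$ is uncountable and some $\eta\in{}^\omega\omega$
eventually dominates every member of ${}^\omega\omega\cap V$. Then in $W$
there is an uncountable $J\subseteq I$ such that $\{f_\alpha(n):\alpha\in J\}$
is finite for every $n$.
\end{Lemma}
\begin{proof}
In $V$, enumerate the union as $\{\xi_k:k\in\omega\}$ and write
$f_\alpha(n)=\xi_{e_\alpha(n)}$. The function $\max(e_\alpha,\eta)$ is a finite
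modification of $\eta$, so it is the same function $h$ for all $\alpha$ in
some uncountable $J$. For these $\alpha$ we have
$f_\alpha(n)\in\{\xi_k:k\le h(n)\}$.
\end{proof}

\section{Cohen models}\label{cohen}

An extension by at least $\aleph_2$ Cohen reals can be written as $V[g]$, where
$g:\omega_1\times\omega_2\to2$ is generic for $\Fn(\omega_1\times\omega_2,2)$
over an intermediate model $V$. In $V[g]$, let $T$ consist of the pairs $(u,v)$
of finite sets $u\subseteq\omega_1$, $v\subseteq\omega_2$ such that $g$
vanishes on $u\times v$. Order $T$ by reverse inclusion in both coordinates.

\begin{Prop}\label{ccc}
$T$ satisfies the c.c.c.\ in $V[g]$.
\end{Prop}
\begin{proof}
It suffices to show that $\Fn(\omega_1\times\omega_2,2)*\dot T$ is c.c.c.\ in
$V$. A dense set of conditions is formed by the triples $(p,u,v)$ where
$\dom(p)$ is a rectangle $a\times b$, $u\subseteq a$, $v\subseteq b$, and $p$
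vanishes on $u\times v$. By the $\Delta$-system lemma, any uncountable set of
these contains two triples $(p,u,v)$, $(p',u',v')$ such that $p\cup p'$ is a
function, $u$ and $u'$ agree on $a\cap a'$, and $v$ and $v'$ agree on
$b\cap b'$.

Put $U=(u\cup u')\times(v\cup v')$. Then $U\cap\dom(p)=u\times v$ and
$U\cap\dom(p')=u'\times v'$. So $p\cup p'$ extends to a condition $q$ vanishing
on $U$, and $(q,u\cup u',v\cup v')$ lies below both triples.
\end{proof}

\begin{Thm}\label{thmA}
In $V[g]$, the completion $B$ of $T$ is a c.c.c.\ \cBa\ of density $\aleph_2$
which fails the \wfn.
\end{Thm}
\begin{proof}
Let $x_\xi,z_\alpha\in B$ correspond to $(\{\xi\},\emptyset)$ and
$(\emptyset,\{\alpha\})$. Then
\[ x_\xi\le -z_\alpha\iff g(\xi,\alpha)=1 .\]
Suppose that $F$ is a \wfnm\ on $B$. By genericity, each $-z_\alpha$ lies above
$x_\xi$ for uncountably many $\xi$. By Proposition \ref{criteria}(a), some
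$r_\alpha\le-z_\alpha$ in $\bigcup_{\xi<\omega_1}F(x_\xi)$ does so too. This
union has size at most $\aleph_1$, so $r_\alpha$ is the same element $r$ for
$\aleph_2$ many $\alpha$. Take a countably infinite
$A\subseteq\{\xi:x_\xi\le r\}$. For all those $\alpha$, the function $g$ is
constantly $1$ on $A\times\{\alpha\}$. But $A\in V[g\restr(\omega_1\times K)]$
for some countable $K\subseteq\omega_2$ in $V$, and for $\alpha\notin K$
genericity gives $\xi\in A$ with $g(\xi,\alpha)=0$. This is a contradiction.

The density of $B$ is at most $|T|=\aleph_2$. Given $\aleph_1$ conditions in
$T$, choose $\alpha$ outside all their second coordinates. For each of these
conditions $(u,v)$, genericity gives $\xi$ such that $g(\xi,\alpha)=1$ and
$(u\cup\{\xi\},v)\in T$. So none of them lies below $z_\alpha$, and the density
is $\aleph_2$.
\end{proof}

\section{Cohen and measure algebras under GCH}\label{GCH}

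We write $\Col(\omega,\nu)$ for the finite partial functions from $\omega$ to
$\nu$, and $\Col(\omega_1,\kappa)$ for the countable partial functions from
$\omega_1$ to $\kappa$. Hechler forcing $\mathbb H$ is c.c.c., has size
$2^{\aleph_0}$, and adds a dominating real.

\begin{Thm}\label{thmB}
Assume GCH, and let $\kappa$ be $\kappa^{+\omega+1}$-supercompact. Then some
generic extension satisfies GCH and $(\star_{\aleph_\omega})$.
\end{Thm}
\begin{proof}
Put $\mu=\kappa^{+\omega}$. For each infinite cardinal $\nu<\kappa$, let
\[ P_\nu=\Col(\omega,\nu)*\dot{\mathbb H}*\dot{\Col}(\omega_1,\kappa). \]
The three steps have sizes $\nu$, $\nu^+$ and $\kappa$ in their respective
ground models, so $P_\nu$ has the $\kappa^+$-c.c. It turns $\nu^+$ into
$\aleph_1$, $\kappa^+$ into $\aleph_2$, and $\mu$ into $\aleph_\omega$. Each
step preserves GCH, by the usual count of nice names; the last step is
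$\sigma$-closed and adds no reals. It therefore suffices to find $\nu$ and a
condition in $P_\nu$ forcing $(\star_\mu)$.

Suppose there are none. For each $\nu$, fix a $P_\nu$-name $\dot D_\nu$ for a
counterexample to $(\star_\mu)$. For $f\in{}^\omega\mu$, let $D(f)$ be the set
of all $\xi$ such that, for some $\nu$, some condition in $P_\nu$ forces
$\xi\in\dot D_\nu(f)$. The chain condition gives $|D(f)|\le\kappa$. Take
$(f_\alpha)_{\alpha<\mu^+}$ from Lemma \ref{avoid}.

Let $j:V\to M$ be elementary with critical point $\kappa$, where
$j(\kappa)>\mu^+$ and $M$ is closed under $\mu^+$-sequences. In $M$, the set
$j[\mu^+]$ has size greater than $\mu$. The terms of
$j((f_\alpha)_{\alpha<\mu^+})$ indexed by this set are the functions
$j\circ f_\alpha$, and their ranges lie in $j[\mu]$, which has size
$\mu<j(\kappa)$. By elementarity, there are an infinite cardinal $\nu<\kappa$
and a set $I\subseteq\mu^+$ with
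\[ \Bigl|\bigcup_{\alpha\in I}\ran(f_\alpha)\Bigr|\le\nu<|I|. \]

Force with this $P_\nu$. After the first step, the union is countable and $I$
is uncountable. After the second, Lemma \ref{dominate} gives an uncountable
$J\subseteq I$ for which $(f_\alpha)_{\alpha\in J}$ satisfies (2). The third
step keeps $J$ uncountable. Since $\dot D_\nu(f_\alpha)\subseteq D(f_\alpha)$
is forced, this family also satisfies (1) for $\dot D_\nu$. This contradicts
the choice of $\dot D_\nu$.
\end{proof}

\begin{Cor}\label{corB}
If ZFC with a supercompact cardinal is consistent, then so is ZFC $+$ GCH $+$
``neither $\Coh(\aleph_\omega)$ nor $\Ran(\aleph_\omega)$ has the \wfn''.
\end{Cor}
\begin{proof}
If a supercompact cardinal is consistent, then it is consistent with GCH (Menas
\cite{Menas}). Apply Theorem \ref{thmB} and Proposition \ref{failure}(a).
\end{proof}

\section{Complete Boolean algebras under weak squares}\label{square}

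The principle $\wsq\mu$ of \cite{FS} provides a sequence
$(C_\alpha)_{\alpha<\mu^+}$ and a club $K\subseteq\mu^+$ with the following
property. If $\alpha\in K$ has uncountable cofinality, then $C_\alpha$ is a
cofinal subset of $\alpha$, and every countable subset of $C_\alpha$ is
contained in a countable $C_\beta\subseteq\alpha$ with $\beta<\alpha$.

Throughout this section, $\lambda$ is a cardinal such that
\begin{equation}\label{hyp}
\wsq\mu\ \text{ and }\ \cof([\mu]^{\aleph_0},\subseteq)=\mu^+
\quad\text{whenever }\omega=\cf(\mu)<\mu<\lambda.
\end{equation}
By induction, $\cof(\ctbl\nu,\subseteq)\le\nu^+$ for every infinite cardinal
$\nu<\lambda$. Indeed, at singular cardinals of cofinality $\omega$ this is
assumed, and at uncountable cofinality every countable subset of $\nu$ is
bounded.

\begin{Lemma}\label{filtration}
Let $\mu<\lambda$ be an uncountable cardinal. Then $\ctbl\mu$ is the union of a
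continuous increasing chain, of limit length, of families of the form
$\bigcup_{n\in\omega}\ctbl{X_n}$ with $X_n\in[\mu]^{<\mu}$.
\end{Lemma}
\begin{proof}
If $\cf(\mu)>\omega$, take for each limit ordinal $\alpha<\mu$ the family of
bounded countable subsets of $\alpha$. It equals $\ctbl\alpha$ or
$\bigcup_n\ctbl{\alpha_n}$ for some $\omega$-sequence cofinal in $\alpha$.

Now let $\mu=\sup_n\mu_n$, where the $\mu_n<\mu$ are infinite cardinals. Fix a
cofinal family $\{a_\eta:\eta<\mu^+\}$ in $\ctbl\mu$, and consider the
continuous chain
\[ \calI_\alpha=\bigcup_{\eta<\alpha}\mathcal P(a_\eta),\qquad\alpha<\mu^+. \]
We show that $\calI_\alpha$ has the required form for all $\alpha$ in a club.

Split each $\xi<\mu^+$ into sets $N_{\xi,n}$, $n\in\omega$, with
$|N_{\xi,n}|\le\mu_n$. For $c\subseteq\mu^+$ of size less than $\mu$, put
\[ X_n(c)=\bigcup\{a_\eta:\eta\in N_{\xi,n}\text{ for some }\xi\in c\}. \]
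Then $|X_n(c)|<\mu$. Hence $\ctbl{X_n(c)}$ has a cofinal subset of size at most
$\mu$, and so is contained in some $\calI_\gamma$. Consequently there is a club
$E\subseteq K$ of limit ordinals such that, for $\beta<\alpha\in E$ and
$n\in\omega$,
\begin{equation}\label{closure}
\ctbl{X_n(c)}\subseteq\calI_\alpha\quad
\text{if $c=\{\beta\}$, or if $c=C_\beta\in\ctbl{\mu^+}$.}
\end{equation}

Let $\alpha\in E$, and let $c$ be cofinal in $\alpha$ of order type
$\cf(\alpha)$. This order type is less than $\mu$, since $\mu$ is singular. If
$\cf(\alpha)>\omega$, choose $c$ inside $C_\alpha$. We claim that
\[
\calI_\alpha=
\begin{cases}
\bigcup_{\xi\in c}\bigcup_{n\in\omega}\ctbl{X_n(\{\xi\})}
   &\text{if }\cf(\alpha)=\omega,\\[2pt]
\bigcup_{n\in\omega}\ctbl{X_n(c)}&\text{if }\cf(\alpha)>\omega.
\end{cases}
\]
Every $\eta<\alpha$ lies in some $N_{\xi,n}$ with $\xi\in c$, which gives
``$\subseteq$'' in both cases. In the first case, ``$\supseteq$'' is immediate
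from (\ref{closure}). In the second, a countable subset of $X_n(c)$ lies in
$X_n(c')$ for some countable $c'\subseteq c$. By $\wsq\mu$, the set $c'$ is
contained in a countable $C_\beta\subseteq\alpha$ with $\beta<\alpha$, and
(\ref{closure}) applies again.
\end{proof}

\begin{Thm}\label{thmC}
Assume {\rm(\ref{hyp})}, and let $B$ be a c.c.c.\ \cBa\ with fewer than
$\lambda$ complete generators. Then $B$ has the \wfn\ if and only if $\gen a$
has it for every countable $a\subseteq B$.
\end{Thm}
\begin{proof}
Necessity follows from Proposition \ref{criteria}(b). For sufficiency, we show
by induction on $|Y|<\lambda$ that $\gen Y$ has the property for every
$Y\subseteq B$. The countable case is the hypothesis. If $Y$ is uncountable,
Lemma \ref{filtration} writes $\ctbl Y$ as the union of a continuous chain of
families $\calI_i=\bigcup_n\ctbl{X_{i,n}}$ with $|X_{i,n}|<|Y|$. By
(\ref{support}), the sets
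\[ A_i=\bigcup_{a\in\calI_i}\gen a=\bigcup_{n\in\omega}\gen{X_{i,n}} \]
form a continuous chain with union $\gen Y$. Each $\gen{X_{i,n}}$ has the
property by induction, so Proposition \ref{criteria}(c) applies.
\end{proof}

\begin{Cor}\label{corC}
Assume {\rm(\ref{hyp})} and let $\omega\le\kappa<\lambda$. If one of $\Pw$,
$\Coh(\kappa)$, $\Ran(\kappa)$ has the \wfn, then all three do. For
$\kappa<\aleph_\omega$ this holds in ZFC.
\end{Cor}
\begin{proof}
An infinite antichain yields an embedding of $\Pw$ into either algebra. By
Proposition \ref{criteria}(b) and Theorem \ref{thmC}, it remains to embed every
countably generated complete subalgebra of $\Coh(\kappa)$ or $\Ran(\kappa)$
into $\Pw$. Such a subalgebra has a countable support, so it embeds into
$\Coh(\omega)$ or $\Ran(\omega)$.

Let $c$ range over the countably many clopen subsets of ${}^\omega2$. For
$\Coh(\omega)$, the map $b\mapsto\{c:c\le b\}$ is an embedding. For
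$\Ran(\omega)$ with its measure $m$, we use, as in \cite{FGSS}, the measures of
the sets $b\cdot c$, and put $e(b)=\{c:m(b\cdot c)>m(c)/2\}$. This map is
monotone. If $a\not\le b$, then $a\cdot-b$ occupies more than half of some
clopen $c$, and $c\in e(a)\setminus e(b)$.

Finally, (\ref{hyp}) is vacuous for $\lambda=\aleph_\omega$.
\end{proof}

\section{Chang's Conjecture for $\aleph_\omega$}\label{chang}

Recall the meaning of $\Chang$. Every structure of size $\aleph_{\omega+1}$ in
a countable language, with a distinguished subset of size $\aleph_\omega$, has
an elementary substructure of size $\aleph_1$ which meets that subset in a
countable set.

\begin{Thm}\label{thmD}
Let $V$ satisfy $\Chang$, and let $W$ be a c.c.c.\ generic extension of $V$
containing a dominating real over $V$. Then $W$ satisfies
$(\star_{\aleph_\omega})$.
\end{Thm}
\begin{proof}
Put $\mu=\aleph_\omega$, and let $D:{}^\omega\mu\to\ctbl\mu$ be given in $W$.
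By the c.c.c., there is a function $D'\in V$ assigning to each
$f\in{}^\omega\mu\cap V$ a countable set $D'(f)$ with
$D(f)\subseteq D'(f)\subseteq\mu$. In $V$, take $(f_\alpha)_{\alpha<\mu^+}$
from Lemma \ref{avoid} for $D'$. This family satisfies (1) for $D$.

Apply Chang's Conjecture to the structure on $\mu^+$ with distinguished subset
$\mu$ and the operations $\alpha\mapsto f_\alpha(n)$, $n\in\omega$. We get an
uncountable $I\subseteq\mu^+$ such that the ranges of the $f_\alpha$,
$\alpha\in I$, all lie in the countable set $I\cap\mu$. In $W$, Lemma
\ref{dominate} gives an uncountable subfamily satisfying (2).
\end{proof}

\begin{Cor}\label{corD}
Let $V$ satisfy GCH and $\Chang$, and let $\eta$ be a dominating real added by
a c.c.c.\ forcing $P$ of size $\aleph_1$. Then in $V[\eta]$, GCH holds and
$\Pw$ has the \wfn, while $\Coh(\aleph_\omega)$ and $\Ran(\aleph_\omega)$ do
not. Moreover, forcing with $\Fn(\aleph_\omega,\omega)$ over $V[\eta]$ makes
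the property fail for $\Pw$.
\end{Cor}
\begin{proof}
The forcing $P$ preserves cardinals and GCH, so GCH also holds in the
intermediate model $V[\eta]$. There we can write
$\Pw=\{p_\alpha:\alpha<\omega_1\}$ without repetitions, and
$p_\alpha\mapsto\{p_\beta:\beta\le\alpha\}$ is a \wfnm. The model $V[\eta]$ is a
generic extension of $V$ by a complete subalgebra of the completion of $P$,
hence a c.c.c.\ extension. The other assertions now follow from Theorem
\ref{thmD} and Proposition \ref{failure}.
\end{proof}

\end{document}
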